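\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\frag}{\mathrm{frag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{\bf On Graph Spanners Resilient to Multiple Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best stretch at which prescribed distances in a weighted undirected graph can be protected against failures by a subgraph of almost linear size. For all fixed $f$, $k$ and $\eps>0$, any $p$ pairs of vertices admit a subgraph with $\tO(n^{1+1/k}+p)$ edges that preserves their distances within a factor $3+\eps$ after any $f$ vertex or edge failures. The constant $3$ is optimal: already for two failures, any smaller stretch requires $\Omega(n\sqrt p)$ edges. As a consequence, there are $(2k-1)$-spanners with $\tO(n^{1+1/k})$ edges that are resilient, within a factor $3+\eps$, to any fixed number of edge failures. Here too, no constant below $3$ works for all $f$ and $k$.
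\end{abstract}

\section{Introduction}

A \emph{$t$-spanner} of a graph $G$ is a subgraph in which no distance exceeds $t$ times its value in $G$~\cite{PS}. Every weighted graph on $n$ vertices has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS}, and the stretch must grow as the size approaches $n$.

Much more is possible if only a given set $P$ of $p$ pairs matters. Exact distance preservers for such sets were introduced by Coppersmith and Elkin~\cite{CE}. Kogan and Parter~\cite{KP} showed that stretch $1+\eps$ is achievable with size almost linear in $n+p$, and Elkin and Shabat~\cite{ES} reduced the size to $O(n^{1+1/k}+p)$ for fixed $k$ and $\eps$. For such \emph{pairwise spanners} the stretch is independent of $k$.

A subgraph $H$ is \emph{$f$-fault-tolerant} if its guarantee holds for $H\setminus F$, relative to $G\setminus F$, for every set $F$ of at most $f$ failures. For fixed $f$, a $(2k-1)$-spanner can be made fault-tolerant at a constant factor in size~\cite{CLPR,BP}. To our knowledge, no analogue is known for pairwise spanners of weighted graphs. Exactness is out of the question, as one pair may require $\Omega(n^2)$ edges under two failures~\cite{BGPV}. Single-source structures give stretch $1+\eps$ under one failure~\cite{BGLP1} and $2f+1$ under $f$ edge failures~\cite{BGLP2}, but spend $\Omega(n)$ edges on each source. For $n$ arbitrary pairs, the available option at stretch $3$ was thus an all-pairs fault-tolerant spanner, of size $O(n^{3/2})$.

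The same difficulty arises for the \emph{resilient spanners} of Ausiello, Franciosa, Italiano and Ribichini~\cite{AFIR}. They asked for spanners that are not hurt by a failure much more than the graph itself. Their measure of damage extends from one edge to a set $F$ of edges: the \emph{fragility} of $F$ is
$$\frag_G(F)=\max_{x\ne y}\frac{d_{G\setminus F}(x,y)}{d_G(x,y)},$$
the maximum being over pairs connected in $G$. We call a spanner $H$ \emph{$(\sigma,c)$-resilient to $f$ failures} if
$$\frag_H(F)\le\max\{\sigma,\ c\cdot\frag_G(F)\}$$
for every set $F$ of at most $f$ edges of $G$. For one failure, \cite{AFIR} obtains $c=1$ with $O(Wn^{3/2})$ edges, where $W$ is the ratio of the largest weight to the smallest. For several failures, fault-tolerant spanners give $c=2k-1$.

\medskip\noindent\textbf{Our contribution.}
Fix $f$, $k$ and $\eps$. Our main result (Theorem~\ref{th:main}) is that any $p$ pairs have a pairwise spanner of stretch $3+\eps$ and size $\tO(n^{1+1/k}+p)$ that tolerates $f$ vertex or edge failures. For one failure the stretch improves to $1+\eps$. For two failures, every stretch below $3$ requires $\Omega(n\sqrt p)$ edges (Theorem~\ref{th:lowpair}). The threshold for almost linear size is therefore $1$ when $f\le1$ and exactly $3$ for every $f\ge2$.

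We derive $(2k-1)$-spanners of size $\tO(n^{1+1/k})$ that are $(2k-1,3+\eps)$-resilient to $f$ failures (Theorem~\ref{th:res}). Under Erd\H os's girth conjecture, this size is within logarithmic factors of what is needed with no failures at all. No factor $c<3$ is attainable at this size when $f\ge5$ and $k$ is large (Theorem~\ref{th:lowres}). We also give a guarantee for each individual distance: after $f$ edge failures, all $x,y$ satisfy
$$d_{H\setminus F}(x,y)\le\max\{\sigma\, d_G(x,y),\ (7+\eps)\,d_{G\setminus F}(x,y)\},$$
where $\sigma=O(fk^2/\eps)$ (Theorem~\ref{th:point}). Table~\ref{tab} compares the bounds. Throughout, $\tO$ hides a factor $(\log n)^{O(f^3)}\log(nW)$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Structure & Failures & Guarantee & Size & Ref.\\ \hline\hline
pairwise & none & stretch $1+\eps$ & $O(n^{1+1/k}+p)$ & \cite{ES}\\
all pairs & $f$ & stretch $2k-1$ & $O(fn^{1+1/k})$ & \cite{CLPR,BP}\\
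pairwise & $f$ edges & stretch $2f+1$ & $O(fnp)$ & \cite{BGLP2}\\
pairwise & $f$ & stretch $3+\eps$ & $\tO(n^{1+1/k}+p)$ & Thm.~\ref{th:main}\\
pairwise & $2$ & stretch $<3$ & $\Omega(n\sqrt p)$ & Thm.~\ref{th:lowpair}\\ \hline
resilient & $1$ edge & $c=1$ & $O(Wn^{3/2})$ & \cite{AFIR}\\
resilient & $1$ edge & $c=1+\eps$ & $\tO(n^{1+1/k})$ & Thm.~\ref{th:res}\\
resilient & $f$ edges & $c=3+\eps$ & $\tO(n^{1+1/k})$ & Thm.~\ref{th:res}\\
resilient & $5$ edges & $c<3$ & $\Omega(n^{1+\delta(c)})$ & Thm.~\ref{th:lowres}\\ \hline
\end{tabular}
\caption{Bounds for weighted undirected graphs, with $f,k,\eps$ fixed.}\label{tab}
\end{table}

The proof of the main result has two steps. The first confines the failures to a few short paths, which we call rails. The second selects almost linearly many connections between rails, so that a missing connection can be replaced by three selected ones. We borrow random deletion from~\cite{WY,DK}, heavy paths as a way of handling a failed vertex from~\cite{BK}, dyadic splitting of paths from~\cite{DTCR}, and Euler tour intervals from~\cite{DP}. Trees of small radius are used to deal with several vertex failures in~\cite{DGR}.

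Section~\ref{se:pre} fixes notation and states the tools we use. Section~\ref{se:neg} contains the lower bounds. Section~\ref{se:pair} constructs the pairwise spanners, Section~\ref{se:res} applies them to resilience, and Section~\ref{se:end} lists what remains open.

\section{Preliminaries}\label{se:pre}

Graphs are undirected and have positive edge weights $w$. We fix integers $f,k\ge1$ and a real $0<\eps\le1$. Multiplicative constants in size and probability bounds may depend on them. A \emph{failure set} $F$ consists of at most $f$ vertices and edges. A walk or subgraph is \emph{intact} if it contains no element of $F$. Distances from a failed vertex are infinite. A subgraph $H$ is an \emph{$f$-fault-tolerant $\alpha$-spanner for $P$} if $d_{H\setminus F}(s,t)\le\alpha\, d_{G\setminus F}(s,t)$ for all $(s,t)\in P$ and all failure sets $F$.

The following known results hold for every weighted graph with at most $n$ vertices, and have polynomial-time constructions.
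\begin{description}
\item[(F1)] There is a $(2k-1)$-spanner with $O(fn^{1+1/k})$ edges that tolerates $f$ edge failures~\cite{CLPR}.
\item[(F2)] For any $q$ pairs, some subgraph with $O(n^{1+1/k}+q)$ edges preserves their distances within a factor $1+\eps$, in the absence of failures~\cite{ES}.
\item[(F3)] For every $\theta>0$ there is a random spanning forest of rooted trees of radius at most $\theta$, such that each edge $e$ joins different trees with probability at most $c_0w(e)\log n/\theta$, where $c_0$ is an absolute constant~\cite{Bar,MPX}.
\item[(F4)] For every $R>0$ there is a collection of subtrees of radius at most $(2k-1)R$ such that every ball of radius $R$ lies in one of them, and every vertex lies in $O(kn^{1/k})$ of them~\cite{AP}.
\end{description}

As in the case of one edge~\cite{AFIR}, fragility is controlled by the endpoints of the failed edges.

\begin{lemma}\label{le:frag}
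Let $F$ be a set of edges and $\lambda\ge1$. If $d_{G\setminus F}(u,v)\le\lambda\, w(u,v)$ for every edge $(u,v)$ of $G$ in $F$, then $\frag_G(F)\le\lambda$.
\end{lemma}
\begin{proof}
On a shortest path of $G$, replace each failed edge by a shortest path between its endpoints in $G\setminus F$.
\end{proof}

Put $h=\lfloor\log_2n\rfloor+2$, so that integers up to $2n$ have $h$ bits. For $0\le i<h$, the \emph{block} $B_i(b)$ of an $h$-bit integer $b$ is the set of integers that agree with $b$ above bit $i$ and differ from it in bit $i$. The $h$ blocks of $b$ are pairwise disjoint intervals.

\begin{lemma}\label{le:count}
In a sequence of distinct $h$-bit integers, suppose that every term has fewer than $K$ blocks containing an earlier term. Then there are at most $(h+1)^K$ terms.
\end{lemma}
\begin{proof}
For a term $b$, let $X(b)$ be the set of all $i$ such that $b$ differs in bit $i$ from the first term that agrees with $b$ above bit $i$. If $i\in X(b)$, that term precedes $b$ and lies in $B_i(b)$. Hence $|X(b)|<K$. Given the sequence, $X(b)$ determines the bits of $b$ one by one from the top. So the terms inject into the subsets of $\{0,\dots,h-1\}$ of size less than $K$.
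\end{proof}

\section{Two negative results}\label{se:neg}

Both constructions cut two paths in order to single out one edge between them. Similar devices appear in lower bounds for exact distances~\cite{BGPV} and for directed reachability, where the bound $n\sqrt p$ also occurs~\cite{CCC}.

\begin{theorem}\label{th:lowpair}
For every $\alpha<3$ and $1\le p\le n^2/4$ there are an $n$-vertex graph and a set $P$ of at most $p$ pairs such that every $2$-fault-tolerant $\alpha$-spanner for $P$ has $\Omega(n\sqrt p)$ edges. This holds even if only edges, or only vertices, may fail.
\end{theorem}
\begin{proof}
Choose $\gamma>0$ with $\alpha(1+\gamma)<3$, and let $q=\lfloor\sqrt p\rfloor$ and $N=\lfloor n/(2q)\rfloor$. Take paths $A_1,\dots,A_q,B_1,\dots,B_q$ on $N$ vertices each, with edges of weight $\gamma/N$. For all $i,j,x$, join the $x$th vertices of $A_i$ and $B_j$ by an edge of weight $1$. Any remaining vertices are isolated. The pairs are $(s_i,t_j)$, where $s_i$ is the first vertex of $A_i$ and $t_j$ is the last vertex of $B_j$.

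Fix $i,j,x$. Delete the edge (or vertex) following position $x$ on $A_i$ and the one preceding position $x$ on $B_j$, if they exist. Exactly one surviving path from $s_i$ to $t_j$ has a single unit edge. It crosses at position $x$ and has length at most $1+\gamma$. Every other path has at least three unit edges, by parity. Thus all $q^2N$ unit edges are needed.
\end{proof}

\begin{theorem}\label{th:lowres}
For every $1\le c<3$ there is $\delta>0$ with the following property. For all $t,\sigma\ge1$ there are arbitrarily large graphs in which every $t$-spanner that is $(\sigma,c)$-resilient to five failures has $\Omega(n^{1+\delta})$ edges.
\end{theorem}
\begin{proof}
Choose $0<\mu<1$ with $c(2+4\mu)<6$, and put $g=\lceil12/\mu\rceil+7$. For large $q$ there is a $4$-partite $4$-uniform hypergraph with parts of size $q$, with $m=\Theta(q^{1+1/g})$ hyperedges, and with no Berge cycle of length $2,\dots,g-1$. Indeed, if each quadruple is taken with probability $q^{-3+1/g}$, the expected number of cycles of length $j<g$ is $O(q^{j/g})=o(q)$, and we delete a hyperedge from each.

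Replace each vertex of the hypergraph by a path on $N=\lceil q^{1/g}\rceil$ vertices with edges of weight $\mu/(2N)$. Its \emph{root} is its first vertex in parts 1 and 3, and its last vertex in parts 2 and 4. For each hyperedge $(A,B,C,D)$ add:
\begin{itemize}
\item unit edges between equal positions of $A$ and $B$, and between equal positions of $C$ and $D$;
\item two new vertices $u,v$, joined by an edge of very small weight $\nu$;
\item three \emph{connectors} of weight $\mu$, joining $u$ to the root of $A$, the root of $B$ to the root of $C$, and the root of $D$ to $v$.
\end{itemize}
The resulting graph $G$ has $n=\Theta(q^{1+1/g})$ vertices. The unit edges form a cut, with the paths of parts 2 and 3 on one side.

Let $H$ be a spanner as in the statement. Fix a hyperedge and positions $x,y$. Let $F$ consist of $(u,v)$, the edges following $x$ on $A$ and $y$ on $C$, and the edges preceding $x$ on $B$ and $y$ on $D$, where these exist. Then $d_{G\setminus F}(u,v)\le2+4\mu$, and every other failed edge has a detour of length at most $3$ through the matched path. For small enough $\nu$, Lemma~\ref{le:frag} gives $\frag_G(F)\le(2+4\mu)/\nu$, this last quantity exceeds $\sigma$, and $(u,v)\in H$. Hence $H\setminus F$ contains a simple path $\pi$ from $u$ to $v$ of length less than $6$.

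By parity, $\pi$ has at most four unit edges. It has fewer than $6/\mu$ connectors, and each of its edges of weight $\nu$ follows a connector. Contract each of the $4q$ paths and merge parallel edges. Every hyperedge becomes a $6$-cycle, and every other cycle has at least $g$ edges. The image of $\pi$ has at most $g-3$ edges, so its only simple path from $u$ to $v$ is $u,A,B,C,D,v$. The edges of this path are bridges of the image. Therefore $\pi$ uses the connector between $B$ and $C$, an $A$--$B$ edge before it, and a $C$--$D$ edge after it.

The portions of $\pi$ before and after this connector each have an odd number of unit edges, so one portion has exactly one. Suppose it is the first. Without unit edges, $A$ and $B$ can be entered and left only at their roots. The $A$--$B$ edge is thus at a position at most $x$ and at least $x$. The other case is symmetric. Consequently, for all $x,y$, the spanner contains the $x$th $A$--$B$ edge or the $y$th $C$--$D$ edge. It must contain one of the two matchings entirely, so it has at least $mN=\Omega(n^{1+1/(g+1)})$ edges.
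\end{proof}

\section{On fault-tolerant pairwise spanners}\label{se:pair}

If a replacement path has few edges, a random subgraph has a fair chance of containing it while excluding all failures~\cite{WY,DK}. This is false for long paths. Section~\ref{se:rails} shows that it becomes true, with a small additive error, if the path may make $2f$ moves along designated rails. Section~\ref{se:select} selects the connections between rails, and Section~\ref{se:compute} assembles the spanner.

We scale the weights to lie in $[1,W]$. Fix a distance scale $L$, and put
$$\theta=\frac{\eps L}{26f}.$$

\subsection{Confining the failures to rails}\label{se:rails}

The heavy path decomposition~\cite{ST} partitions the vertices of a rooted tree into descending paths, by continuing from each vertex to a child with the largest subtree. The \emph{rank} of a heavy path is the number of other heavy paths met on the way from it to the root. It is less than $h$.

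Let $M=\lceil2(2f+1+2c_0L\log n/\theta)\rceil=O(\log n)$ and $G_0=G$. For $j=1,\dots,f$ perform the following round.
\begin{enumerate}
\item Apply (F3) to $G_{j-1}$, and decompose each tree into heavy paths.
\item Choose $i\in\{0,\dots,h-1\}$ uniformly. Activate each tree independently with probability $1/M$.
\item Each heavy path of rank $i$ in an active tree becomes a \emph{rail}, independently with probability $1/2$. Delete the vertices of the new rails from $G_{j-1}$ to obtain $G_j$.
\end{enumerate}
The rails are vertex-disjoint paths of length at most $\theta$. After the last round, declare all edges of $G_f$ \emph{open}, and declare each edge with an endpoint on a rail open independently with probability $1/2$. A \emph{link} is a walk of open edges with no interior vertex on a rail. A single vertex counts as a link.

\begin{lemma}\label{le:rails}
Let $F$ be a failure set, and suppose that $d=d_{G\setminus F}(s,t)\le L$. With probability $\Omega(\log^{-2f}n)$ both of the following hold.
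\begin{enumerate}
\item[(i)] The graph $G_f$ is intact, and so is every link whose endpoints have not failed.
\item[(ii)] Some walk from $s$ to $t$ of length at most $d+4f\theta$ consists of links alternating with at most $2f$ intact subpaths of rails.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ consist of the failed vertices and one endpoint of each failed edge. Then $|U|\le f$, and every subgraph avoiding $U$ is intact. Call a rail \emph{critical} if it meets $U$. A \emph{piece} is a component of a critical rail after the removal of $F$. There are at most $f$ critical rails and at most $2f$ pieces. Call an intact walk from $s$ to $t$ \emph{tidy} if it meets only critical rails, and its visits to any one piece are consecutive and form a subpath of that piece.

Initially there are no rails, and a shortest path of $G\setminus F$ is tidy. We show that each round, conditioned on success of the earlier ones, achieves the following with probability $\Omega(\log^{-2}n)$. It puts a new vertex of $U$ on a rail, if any remains. It also leaves a tidy walk, whose length has grown by at most $2\theta$, plus $\theta$ for each new piece. In particular the length always stays at most $d+4f\theta\le2L$.

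Consider round $j$. The current walk has at most $2f+1$ maximal subwalks in $G_{j-1}$. By (F3) it meets at most $M/2$ trees in expectation, and thus at most $M$ trees with probability at least $1/2$. Fix such a forest. If all of $U$ is already on rails, it suffices that these trees be inactive, which has probability at least $(1-1/M)^M\ge1/4$.

Otherwise, take a tree $T$ that meets $U$, and let $i$ be the least rank of a heavy path of $T$ that meets $U$. Let $X$ be the subgraph of $T$ induced by the heavy paths of rank less than $i$ and by those of rank $i$ that avoid $U$. It is closed under taking parents and avoids $U$, so it is empty or an intact subtree. If the walk meets $X$, replace the part between its first and last visits to $X$ by the tree path. This adds at most $2\theta$ to the length. The walk now meets at most two heavy paths of rank $i$ in $X$, namely those containing the ends of the tree path.

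We require that rank $i$ be chosen, that $T$ be active, and that all other trees met by the walk be inactive. We also require that the heavy paths of rank $i$ in $T$ that meet $U$ become rails, and that the at most two paths just mentioned do not. Together these events have probability at least
$$\frac1h\cdot\frac1M\cdot\frac14\cdot2^{-f-2}.$$
When they occur, the walk meets only critical rails. For each new piece that it meets, in turn, replace the part between the first and last visits by a subpath of the piece. Each replacement adds at most $\theta$. The visits to a piece treated earlier are either all retained or all removed, both here and in the replacement for $X$, because the removed part starts and ends outside that piece. So the resulting walk is tidy.

After $f$ successful rounds, $U$ lies on rails. Every failed edge then has an endpoint on a rail. Apart from its subpaths of pieces, the walk has at most $4f$ edges with an endpoint on a rail, none of them failed. With probability at least $2^{-5f}$ these edges are open and no failed edge is open. This gives (i) and (ii).
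\end{proof}

\subsection{Selecting few links}\label{se:select}

Fix the rails and the open edges. Let $\rho(x,y)$ be the least length of a link between $x$ and $y$, or $\infty$ if there is none. For the definitions that follow, regard each vertex of $G_f$ as a rail with one vertex. This does not change $\rho$.

A \emph{route} from $s$ to $t$ is a sequence
$$s=x_0,\,y_0,\ x_1,\,y_1,\ \dots,\ x_{r+1},\,y_{r+1}=t\qquad(r\ge0),$$
in which $x_j$ and $y_j$ lie on the same rail. Its \emph{slides} are the rail subpaths from $x_j$ to $y_j$, which may be single vertices. Those with $1\le j\le r$ are \emph{inner}. Its \emph{hops} are the unordered pairs $\{y_j,x_{j+1}\}$. A hop $\{x,y\}$ costs $\lceil\rho(x,y)/\theta\rceil+2$, and the cost $c(I)$ of a route $I$ is the total cost of its hops. We call $a=y_0$ the \emph{departure} and $b=x_{r+1}$ the \emph{arrival}. Routes are concatenated by replacing the two slides at their common end with one slide, which is contained in their union.

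Number the vertices of each rail $1,2,\dots$, and identify them with their positions. The \emph{level} of a vertex $m$ is the exponent $i$ of the largest power of two dividing $m$. Its \emph{zone} $Z(m)$ is the subpath of its rail with positions strictly between $m-2^i$ and $m+2^i$. This is the maximal subpath around $m$ with no vertex of higher level. Zones of equal level are disjoint, and any two zones are nested or disjoint. Every subpath of a rail has a unique vertex of highest level, its \emph{pivot}, and lies in the zone of that vertex.

An \emph{itinerary} is a route with $a\in Z(s)$, $b\in Z(t)$, and cost at most the constant $\Gamma=\lceil L/\theta\rceil+13f$. Its \emph{pivots} are those of its inner slides. Cutting an itinerary at a pivot $m$ gives itineraries from $s$ to $m$ and from $m$ to $t$. Each has fewer inner slides, and their costs add up to the original cost.

The walk in Lemma~\ref{le:rails}(ii) has at most $2f+1$ links. It therefore gives an itinerary $I$ with $a=s$, $b=t$, at most $2f$ inner slides, all slides intact, and
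\begin{equation}\label{eq:cost}
\theta\,c(I)\le d+4f\theta+3(2f+1)\theta\le d+13f\theta=d+\eps L/2.
\end{equation}

We select itineraries by \emph{scans}. A scan inspects a family of itineraries in a specified order. An itinerary that shares a pivot with one kept earlier in the same scan is \emph{split}. Any other itinerary is \emph{kept} or \emph{passed}, according to a specified rule. Thus the kept itineraries of a scan have pairwise disjoint sets of pivots.

The \emph{type} of an itinerary records its cost, the level of $s$, the sequence of levels of its pivots, whether $a\le s$, and whether $b\le t$. Each scan will involve a single type, with $r\le2f$ inner slides. Given $F$, call a vertex \emph{spoiled} if its zone is not intact, and call an itinerary \emph{clean} if none of its pivots is spoiled. A clean itinerary has intact inner slides. At most $f$ vertices of each level are spoiled, so
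\begin{equation}\label{eq:clean}
\text{all but at most $2f^2$ of the itineraries kept by a scan are clean.}
\end{equation}
Put $K=4f^2+f+1$.

\begin{lemma}\label{le:select}
For every set $D$ of ordered pairs there is a set $\Lambda$ of at most $(n+|D|)(\log n)^{O(f^3)}$ hops with the following property. Let $F$ be a failure set, let $(s,t)\in D$, and let $I$ be an itinerary from $s$ to $t$ with at most $2f$ inner slides and with all slides intact. Then some route from $s$ to $t$ has intact slides, all its hops in $\Lambda$, and cost at most $3c(I)$. If $f=1$, the factor $3$ can be replaced by $1$.
\end{lemma}
\begin{proof}
We use induction on an upper bound $r\le2f$ for the number of inner slides. The inductive step handles itineraries with exactly $r$ inner slides, and leaves the others to a recursive call with $r-1$ and a larger set $D'$. For $r=0$ nothing is split and no call is needed.

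\smallskip\noindent\emph{Selection.}
There are $\tau\le4\Gamma h^{r+1}$ types. A \emph{group} consists of all itineraries with given ends $(s,t)\in D$ and a given type. Run two separate scans on each group.
\begin{description}
\item[Scan A] proceeds by nondecreasing $|a-s|$. Call a block \emph{occupied} if it contains the arrival of an itinerary already kept. The rule keeps an itinerary if its arrival $b$ differs from those already kept and fewer than $K$ blocks of $b$ are occupied.
\item[Scan B] proceeds by nondecreasing $|b-t|$. The rule keeps an itinerary if fewer than $K$ have been kept.
\end{description}
An itinerary passed by both scans is \emph{rich} if at least $K$ blocks of its arrival were occupied when Scan A inspected it. Choose $K$ of these blocks, and call the set of their indices its \emph{pattern}. A rich itinerary is \emph{shared} if at least $f+1$ different start vertices occur among the rich itineraries with the same type, end $t$, arrival $b$ and pattern.
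\begin{description}
\item[Scan C] is run once for each group and vertex $b$ such that some member of the group with arrival $b$ was passed by A and B and is not shared. It inspects all members with arrival $b$ by nondecreasing $|a-s|$, with the rule of Scan B.
\end{description}
Form $D'$ by adding to $D$ the pairs $(s,m)$ and $(m,t)$ for every pivot $m$ of every kept itinerary from $s$ to $t$. Let $\Lambda$ consist of the hops of the kept itineraries and the hops obtained recursively for $D'$.

\smallskip\noindent\emph{Size.}
There are at most $\tau|D|$ groups. Scan A keeps at most $(h+1)^K$ itineraries by Lemma~\ref{le:count}, and every other scan keeps at most $K$. It remains to count the runs of Scan C.

An itinerary passed by A and B that is not rich has the same arrival as one kept by A. Such itineraries cause at most $\tau|D|(h+1)^K$ runs. For the rich ones, note that there are at most $nh$ pairs $(t,b)$ with $b\in Z(t)$. For each such pair, type and pattern, the rich itineraries that are not shared have at most $f$ start vertices. They cause at most $nh\cdot\tau\cdot h^K\cdot f$ runs.

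So both $|D'|$ and the number of new hops are at most $(n+|D|)(\log n)^{O(f^2)}$. The bound on $|\Lambda|$ follows after $2f+1$ steps.

\smallskip\noindent\emph{Correctness.}
Let $I$ and $F$ be as in the statement, where $I$ has exactly $r$ inner slides, departure $a$ and arrival $b$. If some scan keeps $I$, then $I$ is the required route. If some scan splits $I$, cut it at the pivot $m$ responsible. Both $(s,m)$ and $(m,t)$ are in $D'$, so we apply induction to the two parts and concatenate.

Suppose that Scan C passes $I$. It has already kept $K$ itineraries, and one of them is clean by~\eqref{eq:clean}. That itinerary has the same last slide as $I$. By its type and the order of the scan, its first slide is contained in that of $I$. All its slides are therefore intact, and its cost is $c(I)$.

In the remaining case $I$ is shared. Among $f+1$ start vertices of one level, some vertex $s'$ is not spoiled. Let $I'$ be a rich itinerary from $s'$ to $t$ with the same type, arrival and pattern as $I$. For each index $i$ of the pattern, Scan A kept an itinerary $J_i$ before $I$ in the group of $I$, and an itinerary $J_i'$ in the group of $I'$, both arriving in $B_i(b)$. By~\eqref{eq:clean}, there are at most $4f^2$ indices for which $J_i$ or $J'_i$ is not clean. The blocks are disjoint, so for at most $f$ indices the part of the rail in $B_i(b)$ is not intact. As $K>4f^2+f$, some index $i$ has neither defect. Finally, Scan B kept $K$ itineraries before passing $I'$. Let $J''$ be a clean one. Its last slide is contained in the slide from $b$ to $t$, which is intact because it belongs to $I$.

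The route is as follows.
\begin{enumerate}
\item Follow $J_i$ from $s$ to its arrival. Its first slide is contained in that of $I$.
\item Slide inside $B_i(b)$ to the arrival of $J'_i$, and follow $J'_i$ backwards to its departure.
\item Slide inside $Z(s')$ to the departure of $J''$, and follow $J''$ to $t$.
\end{enumerate}
All slides are intact, all hops are in $\Lambda$, and the cost is $3c(I)$. This case makes no recursive call, which is why the factor $3$ does not accumulate.

\smallskip\noindent\emph{One failure.}
For $f=1$ we use different scans, and form $D'$ and $\Lambda$ in the same way. Consider a group with ends $(s,t)$. If $Z(s)$ and $Z(t)$ are disjoint, run Scan B and its mirror image, which proceeds by $|a-s|$. At least one of the two zones is intact. If it is $Z(s)$, an itinerary passed by B can be replaced by a clean one kept earlier by B. If it is $Z(t)$, use the mirror scan.

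If $Z(t)\subseteq Z(s)$, run Scan C for every $b\in Z(t)$. If $Z(s)\subsetneq Z(t)$, run its mirror image for every departure $a\in Z(s)$. Passed itineraries are replaced at the same cost, as above. A vertex lies in at most $h$ zones, so these last two cases need at most $\tau nh^2$ scans in total.
\end{proof}

\subsection{Computing the spanner}\label{se:compute}

To \emph{realize} a set $\Lambda$ of hops of finite cost in a subgraph $H$, first add all rails to $H$. For each hop, take a shortest link and add its first and last edges. Removing those ends of the link that are outside $G_f$ leaves a path of $G_f$, unless nothing is left. Apply (F2) in $G_f$ to the pairs of ends of these paths, and add the result to $H$. In total we add $O(n^{1+1/k}+|\Lambda|)$ edges.

Suppose that Lemma~\ref{le:rails}(i) holds for $F$. Then $d_{H\setminus F}(x,y)\le(1+\eps)\rho(x,y)$ for every hop $\{x,y\}\in\Lambda$ whose ends have not failed. A route has at most twice as many slides as hops, and each slide has length at most $\theta$. So every route $J$ from $s$ to $t$ with intact slides satisfies
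\begin{align}
d_{G\setminus F}(s,t)&\le\theta\,c(J),\label{eq:inG}\\
d_{H\setminus F}(s,t)&\le(1+\eps)\,\theta\,c(J)\qquad\text{if its hops are realized.}\label{eq:inH}
\end{align}

\begin{theorem}\label{th:main}
Fix $f,k\ge1$ and $\eps>0$. For every weighted undirected graph and every set $P$ of $p$ pairs, there is an $f$-fault-tolerant $(3+\eps)$-spanner for $P$ with
$$O\bigl((n^{1+1/k}+p)\,(\log n)^{O(f^3)}\log(nW)\bigr)$$
edges. Failures may be vertices, edges, or both. For $f=1$ the stretch is $1+\eps$. A randomized polynomial-time algorithm constructs the spanner with high probability.
\end{theorem}
\begin{proof}
A \emph{trial} at scale $L$ samples rails and open edges, applies Lemma~\ref{le:select} with $D=P$, and realizes the resulting hops. For each power of two $L$ with $1\le L\le2nW$, run $C\log^{2f+1}n$ independent trials, where $C$ is a large constant. Let $H$ be the union of their outputs. The size bound follows from Lemma~\ref{le:select}. There are $n^{O(f)}$ itineraries with at most $2f$ inner slides, so each trial takes polynomial time.

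Fix $(s,t)\in P$ and $F$ with $0<d=d_{G\setminus F}(s,t)<\infty$, and take the scale with $L/2<d\le L$. Suppose that some trial at this scale satisfies both conclusions of Lemma~\ref{le:rails}. Then~\eqref{eq:cost}, Lemma~\ref{le:select} and~\eqref{eq:inH} give
$$d_{H\setminus F}(s,t)\le3(1+\eps)(d+\eps L/2)\le3(1+\eps)^2d.$$
For $f=1$ the factor $3$ is absent. There are $n^{O(f)}$ triples $(s,t,F)$, so for large $C$ each has such a trial, with high probability. It remains to rescale $\eps$.
\end{proof}

\section{On resilient spanners}\label{se:res}

In this section only edges fail.

\subsection{Preserving the fragility of every failure set}

\begin{theorem}\label{th:res}
Fix $f,k\ge1$ and $\eps>0$. Every weighted graph has a $(2k-1)$-spanner with $\tO(n^{1+1/k})$ edges that tolerates $f$ edge failures and is $(2k-1,3+\eps)$-resilient to $f$ failures. For $f=1$ it is $(2k-1,1+\eps)$-resilient.
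\end{theorem}
\begin{proof}
Take $S$ from (F1), and let $P$ be the set of pairs of endpoints of its edges. Let $H$ be the union of $S$ and the spanner of Theorem~\ref{th:main} for $P$. Consider a failure set $F$ and a failed edge $e=(u,v)$ of $H$. If $e\in S$, then
$$d_{H\setminus F}(u,v)\le(3+\eps)\,d_{G\setminus F}(u,v)\le(3+\eps)\,\frag_G(F)\,w(e).$$
If $e\notin S$, then $e$ survives in $G\setminus(F\cap S)$, and so
$$d_{H\setminus F}(u,v)\le d_{S\setminus(F\cap S)}(u,v)\le(2k-1)\,w(e).$$
Now apply Lemma~\ref{le:frag} to $H$. The case $f=1$ is identical, with $1+\eps$ in place of $3+\eps$.
\end{proof}

\subsection{Bounding every individual distance}

Fragility compares the worst pair in $H$ with the worst pair in $G$. The next theorem makes the comparison for each pair separately.

\begin{theorem}\label{th:point}
Fix $f,k\ge1$ and $0<\eps\le1$. There is $\sigma=O(fk^2/\eps)$ such that every weighted graph has a $(2k-1)$-spanner $H$ with $\tO(n^{1+1/k})$ edges satisfying
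$$d_{H\setminus F}(x,y)\le\max\{\sigma\,d_G(x,y),\ (7+\eps)\,d_{G\setminus F}(x,y)\}$$
for all vertices $x,y$ and all sets $F$ of at most $f$ edges.
\end{theorem}
\begin{proof}
Start with the spanner of (F1). We collect a set $P$ of $\tO(n^{1+1/k})$ pairs, and at the end add to $H$ a spanner for $P$ of stretch $3(1+\eps)$ from Theorem~\ref{th:main}.

For each scale $L$, apply (F4) with $R=\theta/(4k)$ and add its trees to $H$. They have diameter at most $\theta$. Fix an Euler tour of each tree $T$, and give each vertex the position of its first occurrence. In this proof, blocks refer to these positions. A failed edge occurs twice on the tour, so for all but $2f$ blocks of a vertex the corresponding part of the tour is intact. For each $y\in T$ and each nonempty block of $y$, put $(z,y)$ in $P$, where $z$ is the first vertex of the tour in that block.

Sample rails and open edges $C\log^{2f+1}n$ times at each scale, and process each sample as follows. A \emph{$T$-itinerary} is an itinerary that ends in $T$ and whose last slide is a single vertex. Let $D_{2f}=\{(s,T):s\in T\}$. For $r=2f,\dots,0$, each $(s,T)\in D_r$, and each type with $r$ inner slides, run Scan A on all $T$-itineraries of this type that start at $s$, using the tour positions of their ends as arrivals. For each kept itinerary, with end $y'$, put $(s,y')$ in $P$, and put $(s,m)$ in $P$ for each of its pivots $m$. Obtain $D_{r-1}$ by adding the corresponding pairs $(m,T)$ to $D_r$. Finally, realize the set of all hops of kept itineraries. By (F4) and Lemma~\ref{le:count}, the total number of pairs and edges is $\tO(n^{1+1/k})$.

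Suppose that a sample satisfies Lemma~\ref{le:rails}(i) for $F$. Let $(s,T)\in D_r$, and let $I$ be a $T$-itinerary from $s$ to $y$ with at most $r$ inner slides and all slides intact. We claim that
\begin{equation}\label{eq:seven}
d_{H\setminus F}(s,y)\le(1+\eps)\,\theta\,(7c(I)+4).
\end{equation}
We use induction on $r$, and may assume that $I$ has exactly $r$ inner slides. If $y$ is the end of an itinerary kept by the scan that inspects $I$, then $(s,y)\in P$, and~\eqref{eq:inG} gives the claim. If $I$ is split at $m$, use $(s,m)\in P$ and~\eqref{eq:inG} for the first part, and induction for the second.

Otherwise $K$ blocks of $y$ were occupied when $I$ was inspected. Since $K>2f^2+2f$, one of them is intact and contains the end $y'$ of a clean itinerary $J$ kept before $I$. The slides of $J$ are intact and $c(J)=c(I)$. Let $z$ be the first vertex of this block. It lies in the same component of $T\setminus F$ as $y'$, so $d_{H\setminus F}(y',z)\le\theta$. By~\eqref{eq:inG}, applied to $J$ and $I$, we have $d_{G\setminus F}(z,y)\le\theta+2\theta c(I)$. Since $(z,y)\in P$, we obtain from~\eqref{eq:inH} that
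$$d_{H\setminus F}(s,y)\le(1+\eps)\theta c(I)+\theta+3(1+\eps)\bigl(\theta+2\theta c(I)\bigr),$$
which implies~\eqref{eq:seven}.

Now fix $x,y,F$ with $0<d=d_{G\setminus F}(x,y)<\infty$, and take the scale with $L/2<d\le L$. If $d_G(x,y)>R$, then (F1) gives
$$d_{H\setminus F}(x,y)\le(2k-1)L\le(208fk^2/\eps)\,d_G(x,y).$$
Otherwise some tree $T$ contains both $x$ and $y$. With high probability, every such triple $(x,y,F)$ has a sample satisfying both conclusions of Lemma~\ref{le:rails}. Then~\eqref{eq:cost} and~\eqref{eq:seven} give $d_{H\setminus F}(x,y)\le(1+\eps)(7+8\eps)d$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Conclusions and open problems}\label{se:end}

For every fixed $f\ge2$, the threshold stretch for fault-tolerant pairwise spanners of almost linear size is $3$. The same constant is the best resilience factor that holds for all $f$ and $k$ at size $\tO(n^{1+1/k})$.

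Several questions remain. We have not determined the best resilience factor for two, three or four failures, or for each small $k$. We do not claim that the constant $7$ in Theorem~\ref{th:point} is optimal. The overhead $(\log n)^{O(f^3)}\log(nW)$ has not been optimized, and we do not know whether any dependence on $W$ is necessary. Finally, the construction enumerates $n^{O(f)}$ itineraries, and it would be useful to avoid this.

\begin{thebibliography}{99}\small
\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.
\bibitem{AFIR} G.~Ausiello, P.~G.~Franciosa, G.~F.~Italiano, A.~Ribichini. On resilient graph spanners. arXiv:1303.1559.
\bibitem{AP} B.~Awerbuch, D.~Peleg. Sparse partitions. \emph{FOCS}, 1990.
\bibitem{Bar} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. \emph{FOCS}, 1996.
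\bibitem{BK} S.~Baswana, N.~Khanna. Approximate shortest paths avoiding a failed vertex: near optimal data structures for undirected unweighted graphs. \emph{Algorithmica} 66, 2013.
\bibitem{BGLP1} D.~Bil\`o, L.~Gual\`a, S.~Leucci, G.~Proietti. Fault-tolerant approximate shortest-path trees. arXiv:1407.0637.
\bibitem{BGLP2} D.~Bil\`o, L.~Gual\`a, S.~Leucci, G.~Proietti. Multiple-edge-fault-tolerant approximate shortest-path trees. \emph{STACS}, 2016.
\bibitem{BGPV} G.~Bodwin, F.~Grandoni, M.~Parter, V.~Vassilevska Williams. Preserving distances in very faulty graphs. arXiv:1703.10293.
\bibitem{BP} G.~Bodwin, S.~Patel. A trivial yet optimal solution to vertex fault tolerant spanners. \emph{PODC}, 2019.
\bibitem{CCC} D.~Chakraborty, K.~Chatterjee, K.~Choudhary. Pairwise reachability oracles and preservers under failures. arXiv:2110.11613.
\bibitem{CLPR} S.~Chechik, M.~Langberg, D.~Peleg, L.~Roditty. Fault-tolerant spanners for general graphs. \emph{STOC}, 2009.
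\bibitem{CE} D.~Coppersmith, M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.} 20, 2006.
\bibitem{DTCR} C.~Demetrescu, M.~Thorup, R.~A.~Chowdhury, V.~Ramachandran. Oracles for distances avoiding a failed node or link. \emph{SIAM J. Comput.} 37, 2008.
\bibitem{DK} M.~Dinitz, R.~Krauthgamer. Fault-tolerant spanners: better and simpler. \emph{PODC}, 2011.
\bibitem{DGR} R.~Duan, Y.~Gu, H.~Ren. Approximate distance oracles subject to multiple vertex failures. arXiv:2002.06812.
\bibitem{DP} R.~Duan, S.~Pettie. Connectivity oracles for failure prone graphs. \emph{STOC}, 2010.
\bibitem{ES} M.~Elkin, I.~Shabat. Path-reporting distance oracles with logarithmic stretch and size $O(n\log\log n)$. \emph{FOCS}, 2023. arXiv:2304.04445.
\bibitem{KP} S.~Kogan, M.~Parter. Having hope in hops: new spanners, preservers and lower bounds for hopsets. \emph{FOCS}, 2022. arXiv:2211.06920.
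\bibitem{MPX} G.~L.~Miller, R.~Peng, S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA}, 2013.
\bibitem{PS} D.~Peleg, A.~A.~Sch\"affer. Graph spanners. \emph{J. Graph Theory} 13, 1989.
\bibitem{ST} D.~D.~Sleator, R.~E.~Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26, 1983.
\bibitem{WY} O.~Weimann, R.~Yuster. Replacement paths and distance sensitivity oracles via fast matrix multiplication. \emph{ACM Trans. Algorithms} 9, 2013.
\end{thebibliography}
\end{document}
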